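\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks]{hyperref}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\result}[1]{\smallskip\noindent\emph{Result #1.}---}

\begin{document}

\title{Variational Quantum-Neural Hybrid Eigensolver without Sampling Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variational quantum-neural hybrid eigensolver (VQNHE) improves a shallow circuit by reweighting its amplitudes with a neural network. Its worst-case shot cost grows as the fourth power of the output range of the network, and the known range-independent version changes only phases. In this Letter, we introduce the autoregressive VQNHE, in which the network chooses the measurement basis of each qubit from earlier outcomes while one qubit keeps two bitstrings in superposition. Amplitudes can then change by exponentially large factors, yet for every circuit and every network a Pauli string costs \emph{exactly} as many shots as in the plain variational eigensolver. The price is feed-forward and at most $n-1$ two-qubit gates on $n$ qubits. We also find the optimal shot cost of diagonal reweighting and prove an unconditional separation on the critical Ising chain. Below a fixed energy density, every diagonal post-processing of a local circuit of linear size needs $e^{\Omega(n)}$ shots. The new scheme represents the exact ground state and measures its energy density with a number of shots independent of $n$.
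\end{abstract}

\maketitle

{\bf Introduction:}
Finding many-body ground states is one of the main intended uses of quantum computers, but the algorithms with the strongest guarantees need fault tolerance. On noisy intermediate-scale devices \cite{Preskill}, the usual alternative is the variational quantum eigensolver (VQE) \cite{Peruzzo}. It prepares $\ket\psi=U(\bm\theta)\ket{0}$ with a parameterized quantum circuit (PQC) on $n$ qubits and lets a classical optimizer lower the measured energy. Its accuracy is limited by two resources: the size of the circuit and the number of measurement shots.

Since the circuit must be short, it is attractive to move part of the trial state onto a classical computer. Mazzola \emph{et al.}\ multiplied the circuit output by a Jastrow factor \cite{Mazzola}. Zhang \emph{et al.}\ allowed any diagonal operator $\hat f=\sum_s f(s)\ket s\bra s$ given by a neural network, and found a compact circuit that measures the resulting energy \cite{VQNHE}. For this variational quantum-neural hybrid eigensolver (VQNHE) they showed that $9r^4/(4\varepsilon^2)$ shots give a Pauli string to accuracy $\varepsilon$ when $f\in[1/r,r]$. Later work added basis changes \cite{VQNHEM}, studied related diagonal transformations \cite{Gunlycke}, or absorbed a Clifford circuit into the Hamiltonian \cite{Shang}.

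Diagonal post-processing leaves two problems open. First, its cost is polynomial in $r$, but a Jastrow factor with one finite coupling per site already has $r=e^{\Theta(n)}$. Kim \emph{et al.}\ showed that the finite-shot objective can be unbounded below if the range is unrestricted. Under factorization and mismatch assumptions, they also showed that matching a target exactly from a constant-depth circuit needs an exponential range \cite{Kim25,Kim26}. Second, their remedy, the unitary VQNHE (U-VQNHE), imposes $|f|=1$. Its cost is independent of the range, but it cannot change the Born distribution of the PQC. A neural post-processor has thus had to give up either the amplitudes or the shot cost of VQE.

In this Letter, we introduce the autoregressive VQNHE (A-VQNHE), which keeps both: (i) its network changes amplitudes as well as phases, with no restriction on the range; (ii) each Pauli string costs the same number of shots as in VQE, and no normalization is estimated. We then prove that diagonal post-processing cannot achieve this, even approximately, on the transverse-field Ising model (TFIM) used as a benchmark in Refs.~\cite{VQNHE,Kim25}. Table~\ref{tab} compares the schemes.

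{\bf Setup and Method:}
Write $s_{<j}$ for the first $j-1$ bits of $s\in\{0,1\}^n$. A neural network with weights $\bm w$ maps each prefix $s_{<j}$ to a single-qubit unitary $R_j(s_{<j})$. We define
\begin{equation}
W=W_n\cdots W_1,\quad
W_j=\sum_{s_{<j}}\ket{s_{<j}}\bra{s_{<j}}\otimes R_j(s_{<j})\otimes I .
\end{equation}
Every factor is unitary. Applying the factors to $\bra s$ in turn shows that the rows of $W$ are product vectors,
\begin{equation}
\bra sW=\bigotimes_{j=1}^n\bra{s_j}R_j(s_{<j}).
\label{eq:row}
\end{equation}
The trial state is $\ket\varphi=W\ket\psi$, optionally followed by a diagonal factor $\hat f$. Taking $W=I$ recovers VQNHE. A diagonal $R_n$ gives U-VQNHE, and $\ket\psi=\ket0$ gives the autoregressive neural quantum states \cite{Sharir}.

Compiling $W$ into gates would mean running the network reversibly on the quantum device. Diagonal observables avoid this: one measures the qubits in order, in the bases of \Eq{eq:row}, as in the semiclassical Fourier transform \cite{GriffithsNiu}. The difficulty is a Pauli string $P$ containing $X$ or $Y$. It connects two bitstrings for which the network may prescribe different bases on \emph{all} later qubits, and $W^\dagger PW$ can have exponentially many Pauli components.

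We resolve this by following both bitstrings at once. Fix a nonzero $x\in\{0,1\}^n$ of weight $m$, and set $\tilde s=s\oplus x$. Let $A$ be a Hermitian operator that connects each $s$ only to $s$ and $\tilde s$. It is a direct sum, over the strings $s$ that represent the pairs $\{s,\tilde s\}$, of the blocks
\begin{equation}
A_s=\begin{pmatrix}A_{ss}&A_{s\tilde s}\\ A_{\tilde ss}&A_{\tilde s\tilde s}\end{pmatrix}.
\end{equation}
A Pauli string has this form, with $x$ marking its $X$ and $Y$ factors. As in Ref.~\cite{VQNHE} we single out a star qubit, which here must be the \emph{first} position $k$ with $x_k=1$. One shot proceeds as follows.
\begin{enumerate}
\item For $j=1,\dots,k-1$, apply $R_j(s_{<j})$ to qubit $j$ and measure it in the $Z$ basis. Record the outcome as $s_j$.
\item Apply $R_k(s_{<k})$ to the star qubit and leave it unmeasured. Record $s_k=0$.
\item For $j=k+1,\dots,n$, evaluate the network on both $s_{<j}$ and $\tilde s_{<j}$. Apply the controlled gate
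\begin{equation}
\ket0\bra0_k\otimes R_j(s_{<j})+\ket1\bra1_k\otimes X^{x_j}R_j(\tilde s_{<j})
\label{eq:gate}
\end{equation}
to qubits $k$ and $j$, measure qubit $j$ in the $Z$ basis, and record $s_j$.
\item Measure the star qubit in the eigenbasis of $A_s$ and output the eigenvalue.
\end{enumerate}
For diagonal $A$, run step 1 on all qubits and output $A_{ss}$.

\result{1}For every input state, pure or mixed, and every network, the output is distributed as a projective measurement of $W^\dagger AW$. A shot uses no ancilla, no postselection, and at most $n-1$ two-qubit gates.

\smallskip
To prove this, fix the record $s$ and let $K_s$ be the Kraus operator of steps 1--3, which maps $n$ qubits to the star qubit. The gates of step 3 preserve the value of the star qubit. If that value is $0$, qubit $j$ is contracted with $\bra{s_j}R_j(s_{<j})$. If it is $1$, qubit $j>k$ is contracted with $\bra{s_j}X^{x_j}R_j(\tilde s_{<j})=\bra{\tilde s_j}R_j(\tilde s_{<j})$. Since $\tilde s_{<k}=s_{<k}$ and $\tilde s_k=1$, the same expression also holds for $j\le k$. Equation~(\ref{eq:row}) then gives
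\begin{equation}
K_s=\ket0\bra sW+\ket1\bra{\tilde s}W .
\label{eq:kraus}
\end{equation}
A spectral projector $\Pi$ of $A$ is the direct sum of the corresponding projectors $\Pi_s$ of the blocks. The effect of that outcome is therefore $\sum_{s:s_k=0}K_s^\dagger\Pi_sK_s=W^\dagger\Pi W$, as claimed.

For a Pauli string the output is $\pm1$, so the standard error $\varepsilon$ is reached after
\begin{equation}
N=\frac{1-\ev{P}_\varphi^2}{\varepsilon^2}
\label{eq:main}
\end{equation}
shots. This is what VQE would need if it could prepare $\ket\varphi$ directly. The network does not enter the bound.

For $H=\sum_Ph_PP$, draw $P$ in each shot with probability proportional to $|h_P|$. By Hoeffding's inequality, $2\|h\|_1^2\varepsilon^{-2}\ln(2/\beta)$ shots give $\ev H_\varphi$ within $\varepsilon$, except with probability $\beta$. Since $\varphi$ is normalized, an estimate from fresh shots respects the variational bound within this error. The divergence found in Refs.~\cite{Kim25,Kim26} cannot occur, because the estimate never exceeds $\|h\|_1$ in magnitude. One parameter-shifted shot gives an unbiased estimate of the gradient with respect to all weights (see the Supplemental Materials).

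The gate (\ref{eq:gate}) is entangling only where the two branches differ. For $W=I$ it reduces to $m-1$ CNOT gates, the count of Ref.~\cite{VQNHE}. On a line, merging a SWAP into each gate moves the star qubit along, so $n-1$ nearest-neighbor gates suffice. The Supplemental Materials show that $m-1$ CNOT gates also suffice whenever the network reads one set of qubits and rotates the rest. They also show that a general $W$ requires $\Omega(n)$ gates.

The same protocol settles the cost of a diagonal factor. Let $1/r\le|f|\le r$, and put $d=\ev{\hat f^\dagger\hat f}_\varphi$ and $E=\ev{\hat f^\dagger P\hat f}_\varphi/d$.

\result{2}With $N$ shots in total, $E$ can be estimated with mean squared error $v/N+O_r(N^{-4/3})$, where
\begin{equation}
v=\frac{\|\hat f^\dagger(P-E)\hat f\ket\varphi\|^2}{d^2}\le r^4(1-E^2).
\label{eq:v}
\end{equation}
No locally unbiased estimator, based on any joint measurement of $N$ copies, has variance below $v/N$. The value $v=r^4$ is attained.

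\smallskip
At $W=I$ this sharpens the bound of Ref.~\cite{VQNHE} to the optimum for every instance. It also shows that no better measurement of $\hat f\ket\psi$ can remove the factor $r^4$. Large amplitude changes must be assigned to $W$.

\begin{table}[t]\centering
\begin{tabular}{lccc}
\hline
Scheme & Amplitudes & $N\varepsilon^2$ & Extra gates\\
\hline
VQE & fixed & $1$ & $0$\\
VQNHE \cite{VQNHE} & range $r$ & $9r^4/4$ & $m-1$\\
U-VQNHE \cite{Kim26} & fixed & $O(1)$ & $m-1$\\
Result 2, $W=I$ & range $r$ & $r^4$ & $m-1$\\
A-VQNHE & no range limit & $1$ & $\le n-1$\\
\hline
\end{tabular}
\caption{Freedom to change the moduli of the PQC amplitudes, worst-case shots per Pauli string to leading order in $\varepsilon$, and extra two-qubit gates. The last two rows use feed-forward.}
\label{tab}
\end{table}

{\bf Results:}
We now show what $W$ can represent and compare the two kinds of post-processing on the TFIM. All results are analytical, and the remaining proofs are in the Supplemental Materials.

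We first ask which reweightings $W$ can replace. Project qubits $1,\dots,j-1$ of $\psi$ onto a product state that has nonzero overlap with it. Let $\lambda$ be the infimum, over all $j$ and all such projections, of the Bloch vector length of qubit $j$.

\result{3}Let $\Phi$ be a normalized state in which the mean of $Z_j$, conditioned on any prefix $s_{<j}$ of nonzero probability, is at most $\lambda$ in magnitude. Then $\ket\Phi=W\ket\psi$ for some $W$. This holds in particular if flipping one bit changes $|\Phi(s)|$ by a factor of at most $\rho$, where $(\rho^2-1)/(\rho^2+1)\le\lambda$.

\smallskip
For $\Phi\propto\hat f\psi$, this condition concerns single spin flips and allows the global range of $f$ to be exponential.

Next, consider the critical open chain
\begin{equation}
H=\sum_{i=1}^{n-1}Z_iZ_{i+1}-\sum_{i=1}^nX_i ,
\end{equation}
with ground-state energy $E_0$. A gate on qubits $i$ and $j$ is said to have length $|i-j|$. We compare with all PQCs whose two-qubit gates have total length at most $gn$. Their depth is unrestricted, and they include any fixed number of brickwork, ring, or CNOT-ladder layers.

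\result{4}(a) For every integer $g\ge1$ there are $\delta,c>0$ such that the following holds for all large $n$. Let $\psi$ be the output of such a PQC, let $f$ be any complex function, and suppose that the normalized state $\hat f\ket\psi$ has energy at most $E_0+\delta n$. Then some set of bitstrings has probability at least $c$ in this state and at most $e^{-cn}$ in $\psi$, and the range of $f$ obeys $r^4>e^{cn}$. Moreover, at least $e^{cn}/36$ copies of the input are needed by any procedure that estimates the hybrid energy per site within $c/16$, with probability $2/3$, for all inputs with the Born distribution of $\psi$.

(b) Let $\ket\psi=\prod_ie^{i\theta Z_iZ_{i+1}}\ket+^{\otimes n}$ with $|\tan2\theta|\le1/2$. There is a $W$, with $R_j$ computable in polynomial time, such that $W\ket\psi$ is the exact ground state. Its energy per site is obtained with standard error $\varepsilon$ from $4/\varepsilon^2$ shots in total. Each shot uses at most $2(n-1)$ nearest-neighbor two-qubit gates, including those of the PQC.

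\smallskip
Part (a) covers both VQNHE and U-VQNHE. Unlike the obstruction in Ref.~\cite{Kim26}, it needs no structural assumption on the target distribution, and it tolerates an extensive energy error.

The state $\psi$ in part (b) has no zero amplitude, so the ground state also equals $\hat f\ket\psi$ for some $f$. For the same circuit and the same trial state, the shot count thus falls from exponential to constant. This does not contradict the lower bounds, because $W$ agrees with $\hat f$ only on the input it was chosen for.

The TFIM is classically solvable, so Result 4 compares post-processing schemes and is not a quantum advantage. In general, however, the quantum part cannot be dropped. This follows from a coherent form of one-way computation \cite{RB,DKP}.

\result{5}Let $C$ be a circuit of $T$ one- and two-qubit gates on $n_0$ qubits. There are a PQC on $n=O(n_0+T)$ qubits with three layers of CZ gates, and a $W$ with polynomial-time $R_j$, such that $W\ket\psi=\ket+^{\otimes(n-n_0)}\otimes C\ket+^{\otimes n_0}$.

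\smallskip
Estimating a one-qubit observable in an A-VQNHE state is therefore BQP-hard even for a PQC of constant depth.

{\bf Discussions:}
A-VQNHE joins autoregressive variational Monte Carlo (VMC) \cite{Sharir} with adaptive measurement. VMC samples $s$ and computes the ratio $\varphi(\tilde s)/\varphi(s)$, which a quantum device does not provide. By \Eq{eq:kraus}, our protocol leaves the star qubit in the state $\varphi(s)\ket0+\varphi(\tilde s)\ket1$, so interference replaces that ratio. A different hybrid uses circuits to compute log-amplitudes for VMC, and it retains importance weights \cite{ZhangLiXu}.

Several ingredients are known. Cascades of controlled rotations appear in Refs.~\cite{Mottonen,Shao}, and the adaptive product bases of \Eq{eq:row} are used for state certification in Ref.~\cite{GHO}. The star qubit comes from Ref.~\cite{VQNHE}, and its role resembles that of the control in a Hadamard test. Feed-forward, including neural feed-forward, is used in measurement-based and LOCC-assisted VQE \cite{Ferguson,Yan}. There the trial state is what remains after the measurements, averaged over their outcomes. Here the measured qubits are the physical spins, and the Hamiltonian acts off-diagonally on the very bits that the network reads. To our knowledge, the measurement of such terms without overhead is new. A Clifford frame \cite{Shang} can be added after $W$, since it maps Pauli strings to Pauli strings.

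The scheme has costs. In the general case, qubits must stay coherent through up to $n$ rounds of measurement and network evaluation. Shots cannot simply be reused after the weights change. Equation~(\ref{eq:main}) counts shots per Pauli string: strings with the same $x$ can share a shot, but the other groupings available to VQE need not carry over. Not every $\hat f\ket\psi$ is of the form $W\ket\psi$, which is why we keep $\hat f$ as an option. The constants in Result 4(a) are very small, so that statement is asymptotic. We do not prove that training finds a good $W$, and the effect of hardware noise remains to be studied.

{\bf Conclusion:}
In this Letter, we have shown that a neural network can reshape the amplitudes of a circuit state by exponentially large factors at exactly the per-string shot cost of VQE. Diagonal reweighting has an unavoidable worst-case overhead $r^4$, and on the critical Ising chain its cost is exponential below a fixed energy density. Feed-forward and a linear number of gates remove this overhead.

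\begin{thebibliography}{99}
\bibitem{Preskill} J. Preskill, Quantum {\bf 2}, 79 (2018).
\bibitem{Peruzzo} A. Peruzzo \emph{et al.}, Nat. Commun. {\bf 5}, 4213 (2014).
\bibitem{Mazzola} G. Mazzola, P. J. Ollitrault, P. Kl. Barkoutsos, and I. Tavernelli, Phys. Rev. Lett. {\bf 123}, 130501 (2019).
\bibitem{VQNHE} S.-X. Zhang, Z.-Q. Wan, C.-K. Lee, C.-Y. Hsieh, S. Zhang, and H. Yao, Phys. Rev. Lett. {\bf 128}, 120502 (2022); arXiv:2106.05105.
\bibitem{VQNHEM} S.-X. Zhang, Z.-Q. Wan, C.-Y. Hsieh, H. Yao, and S. Zhang, Adv. Quantum Technol. {\bf 6}, 2300147 (2023).
\bibitem{Gunlycke} D. Gunlycke, C. S. Hellberg, and J. P. T. Stenger, Phys. Rev. Research {\bf 6}, 013238 (2024).
\bibitem{Shang} Z.-X. Shang, M.-C. Chen, X. Yuan, C.-Y. Lu, and J.-W. Pan, Phys. Rev. Lett. {\bf 131}, 060406 (2023).
\bibitem{Kim25} M. Kim, K. K. Park, U. Jeong, S. Lee, and T. Kim, arXiv:2507.11002.
\bibitem{Kim26} M. J. Kim, K. K. Park, K. Lee, J. Bang, and T. Kim, arXiv:2602.17295.
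\bibitem{Sharir} O. Sharir, Y. Levine, N. Wies, G. Carleo, and A. Shashua, Phys. Rev. Lett. {\bf 124}, 020503 (2020).
\bibitem{GriffithsNiu} R. B. Griffiths and C.-S. Niu, Phys. Rev. Lett. {\bf 76}, 3228 (1996).
\bibitem{RB} R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. {\bf 86}, 5188 (2001).
\bibitem{DKP} V. Danos, E. Kashefi, and P. Panangaden, J. ACM {\bf 54}, 8 (2007).
\bibitem{ZhangLiXu} Z. Zhang, Y. Li, and X. Xu, arXiv:2501.12130.
\bibitem{Mottonen} M. M\"ott\"onen, J. J. Vartiainen, V. Bergholm, and M. M. Salomaa, Quantum Inf. Comput. {\bf 5}, 467 (2005).
\bibitem{Shao} C. Shao, arXiv:1712.01350.
\bibitem{GHO} M. Gupta, W. He, and R. O'Donnell, arXiv:2506.11355.
\bibitem{Ferguson} R. R. Ferguson \emph{et al.}, Phys. Rev. Lett. {\bf 126}, 220501 (2021).
\bibitem{Yan} Y. Yan, M. Ma, Y. Zhou, and X. Ma, arXiv:2409.07281.
\bibitem{GillMassar} R. D. Gill and S. Massar, Phys. Rev. A {\bf 61}, 042312 (2000).
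\bibitem{BC} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).
\bibitem{Hiding} D. P. DiVincenzo, D. W. Leung, and B. M. Terhal, IEEE Trans. Inf. Theory {\bf 48}, 580 (2002).
\bibitem{Mitarai} K. Mitarai, M. Negoro, M. Kitagawa, and K. Fujii, Phys. Rev. A {\bf 98}, 032309 (2018).
\bibitem{Pfeuty} P. Pfeuty, Ann. Phys. (N.Y.) {\bf 57}, 79 (1970).
\bibitem{FNW} M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. {\bf 144}, 443 (1992).
\bibitem{CD} S. Chatterjee and P. Diaconis, Ann. Appl. Probab. {\bf 28}, 1099 (2018).
\bibitem{TD} B. M. Terhal and D. P. DiVincenzo, Phys. Rev. A {\bf 65}, 032325 (2002).
\end{thebibliography}

\clearpage
\onecolumngrid
\section*{Supplemental Materials}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\subsection{Measurement efficiency with a diagonal factor}

We prove Result 2 with a two-stage estimator of the standard kind \cite{GillMassar}. For real $z$, the operator $A(z)=\hat f^\dagger(P-z)\hat f$ connects $s$ only to $s$ and $\tilde s$. It can therefore be measured by Result 1, and its mean is $d(E-z)$.

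First spend $N_0=\lceil N^{2/3}\rceil$ shots on each of $\hat f^\dagger P\hat f$ and $\hat f^\dagger\hat f$. Let $\hat d\in[r^{-2},r^2]$ be the second sample mean, and let $z$ be the ratio of the two means, clipped to $[-1,1]$. All outcomes are bounded by $r^2$, so $z-E$ and $\hat d-d$ have fourth moments $O_r(N_0^{-2})$. Spend the other shots on $A(z)$, with sample mean $\bar A$, and return $\hat E=z+\bar A/\hat d$. Then
\begin{equation}
\hat E-E=\frac{\bar A-d(E-z)}{\hat d}+(E-z)\Big(\frac d{\hat d}-1\Big).
\end{equation}
Given the first stage, the first term has mean zero and variance $[v+O_r(|z-E|+|\hat d-d|)]/(N-2N_0)$. By the Cauchy--Schwarz inequality, the second term has mean square $O_r(N_0^{-2})$. The mean squared error is thus $v/N+O_r(N^{-4/3})$, uniformly in $n$. Since $P^2=I$, we have $\|(P-E)\hat f\varphi\|^2=d(1-E^2)$. Hence $v\le r^2(1-E^2)/d\le r^4(1-E^2)$.

For the lower bound, assume $v>0$ and put $A=A(E)$. The vector $A\varphi$ is orthogonal to $\varphi$, so the family
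\begin{equation}
\varphi_t=\cos t\;\varphi+\sin t\;A\varphi/\|A\varphi\|
\end{equation}
has quantum Fisher information $F=4$. Along it, $E(t)-E=\ev A_{\varphi_t}/\ev{\hat f^\dagger\hat f}_{\varphi_t}$, which gives $E'(0)=2\sqrt v$. The quantum Cram\'er--Rao bound \cite{BC} states that a locally unbiased estimator on $N$ copies has variance at least $E'(0)^2/(NF)$, and this equals $v/N$. Finally, the choice $\varphi=\ket0$, $P=X$, $f(0)=1/r$, $f(1)=r$ gives $v=r^4$.

\subsection{Two-qubit gate count}

Suppose that the network reads only the first $n_1$ bits $a$, and that $R_j=I$ for $j\le n_1$. Write $P=P'\otimes\bigotimes_{j>n_1}P_j$. If $P'$ is diagonal, measure $a$ and then each $R_j(a)^\dagger P_jR_j(a)$. Otherwise run steps 1--3 on the first $n_1$ qubits, which takes at most $m-1$ CNOT gates and no feed-forward. The observable left on the star qubit and the remaining qubits is
\begin{equation}
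P'_{a\tilde a}\,\ket0\bra1\otimes\bigotimes_{j>n_1}R_j(a)^\dagger P_jR_j(\tilde a)+\text{h.c.}
\end{equation}
Each factor in the product is a single-qubit unitary and can be measured in its own eigenbasis. If the eigenvalues multiply to $e^{i\alpha}$, finish by measuring $P'_{a\tilde a}e^{i\alpha}\ket0\bra1+\text{h.c.}$ on the star qubit. The output is $\pm1$ with the correct mean, so \Eq{eq:main} holds with the gate count of Ref.~\cite{VQNHE} and one round of network evaluation.

For general $W$ a linear count is necessary, by an argument of the data-hiding type \cite{Hiding}. Let $n=2\nu+1$, $R_1=I$, $R_{2i}=X^{s_1}$, and $R_{2i+1}=(Z^{s_{2i}}X)^{s_1}$. Then
\begin{equation}
O=W^\dagger X_1W=\ket0\bra1\otimes B^{\otimes\nu}+\text{h.c.},\qquad
B=\mathrm{CZ}\,(X\otimes X)=\tfrac12(XX+YY)+\tfrac i2(XY+YX).
\end{equation}
In a product state of two qubits, $|\ev{XX+YY}|\le1$ and $|\ev{XY+YX}|\le1$, so $|\ev B|\le2^{-1/2}$.

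Consider a shot made of adaptive single-qubit operations and at most $t$ two-qubit gates. For any complete record, at least $\nu-2t$ of the pairs are untouched by these gates. The effect $F$ of the record factorizes over the qubits of those pairs, and hence $|\Tr FO|\le2^{t-\nu/2}\Tr F$. The states $(I\pm O)/2^n$ have $\ev O=\pm1$, but their records differ by at most $2^{t-\nu/2}$ in total variation. Distinguishing them with probability $2/3$ takes at least $2^{\nu/2-t}/3$ shots. Thus a protocol that works for all mixed inputs with polynomially many shots needs $t\ge n/4-O(\log n)$.

\subsection{Gradient estimation}

The PQC parameters obey the usual shift rule \cite{Mitarai}. For the network weights we extend the rule of Ref.~\cite{Yan} to two interfering branches. Write each $R_j$ as a product of four rotations $e^{-i\vartheta\sigma/2}$ with $\sigma=I,Z,Y,Z$, whose angles are the network outputs. Let $y=\pm1$ be the output of a shot for $P$. By \Eq{eq:kraus}, the record $s$ contributes
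\begin{equation}
e(s)=2\operatorname{Re}\big[P_{s\tilde s}\,\varphi(s)^*\varphi(\tilde s)\big]
\end{equation}
to the mean of $y$. This remains true if angles are shifted in either branch.

An angle on a qubit $j\le k$ enters both amplitudes. Then $e$ is a combination of $1$, $\cos\vartheta$, and $\sin\vartheta$, so $\partial_\vartheta e=\frac12[e(\vartheta+\frac\pi2)-e(\vartheta-\frac\pi2)]$. An angle on a qubit $j>k$ has one copy in each branch, and each copy enters one amplitude. Then $e$ is a combination of $\cos\frac\vartheta2$ and $\sin\frac\vartheta2$, so $\partial_\vartheta e=\frac14[e(\vartheta+\pi)-e(\vartheta-\pi)]$. For diagonal $P$, all angles are of the first kind.

Draw uniformly one of the $4n$ angles, a sign $\zeta$, and, if $j>k$, a branch. Shift the angle by $\zeta\pi/2$ if $j\le k$, and by $\zeta\pi$ in the drawn branch if $j>k$. Run one shot and return
\begin{equation}
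4n\,\zeta\,y\,\nabla_{\bm w}\vartheta ,
\end{equation}
where $\nabla_{\bm w}\vartheta$ is found by backpropagation on the recorded prefix of that branch. By the chain rule, the mean of this vector is $\sum_s\nabla_{\bm w}e(s)=\nabla_{\bm w}\ev P_\varphi$. Its norm is at most $4n\max\|\nabla_{\bm w}\vartheta\|$.

\subsection{Technical details for the expressive power}

For Result 3 we choose the $R_j$ in order. Suppose that the first $j-1$ bits already have the target distribution. Given a prefix of nonzero probability, the earlier qubits have been projected onto a product state, so qubit $j$ has a Bloch vector of length at least $\lambda$. Choose $R_j(s_{<j})$ to rotate this vector until its $z$ component equals the target conditional mean. After step $n$ we have $|\bra sW\ket\psi|=|\Phi(s)|$ for all $s$. Multiplying each $R_n(s_{<n})$ on the left by a diagonal unitary then sets all phases. If a flip changes $|\Phi|$ by a factor of at most $\rho$, the two conditional probabilities of $s_j$ have a ratio of at most $\rho^2$. This gives the last claim.

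For Result 5, write $C$ in terms of CZ and $J(\alpha)=\mathsf H\operatorname{diag}(1,e^{i\alpha})$, where $\mathsf H$ is the Hadamard gate \cite{DKP}. Insert $J(0)^2=I$ on both wires after every CZ. Represent each wire by a path with one edge per $J$ gate, and each CZ by an edge between the current vertices of its two wires. The latter edges form a matching, so the graph state $\psi$ needs three CZ layers. Order the qubits as the $J$ gates consume them, with the outputs last.

For a Pauli operator $Q=X^aZ^b$ and any state $\xi$, possibly entangled with other wires, direct calculation gives
\begin{equation}
\bra s_1\,[J(\alpha)Q^\dagger]_1\,\mathrm{CZ}_{12}\,Q_1\ket\xi_1\ket+_2=2^{-1/2}\,Z^aX^sJ(\alpha)\ket\xi_2 .
\end{equation}
We therefore set $R_j=J(\alpha)Q^\dagger$, where $Q$ is the pending Pauli operator on that wire. The pending operators, including their overall phase, are updated by this identity and by conjugation through the CZ gates of $C$. They are efficiently computable from $s_{<j}$. On the output qubits, let the $R_j$ undo them together with the phase. Every value of the first $n-n_0$ bits then leaves the same vector $2^{-(n-n_0)/2}C\ket+^{\otimes n_0}$, which proves the claim.

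\subsection{Technical details for the transverse-field Ising model}

Flipping every second spin permutes the bitstrings and preserves the classes of circuits and post-processing in Result 4. We may thus take $H=-\sum_i\tau_i-\sum_iX_i$ with $\tau_i=Z_iZ_{i+1}$.

The proof of part (a) has three ingredients. Low energy fixes the correlations of the $\tau_i$, and these form matrices of full rank. A state of small Schmidt rank can only produce matrices of small rank, as is familiar for finitely correlated states \cite{FNW}. Changing the rank at many cuts requires an extensive relative entropy, the quantity that governs the cost of importance sampling \cite{CD}.

\emph{Correlations at low energy.}
We use the free-fermion form of the model \cite{Pfeuty}. Put $\gamma_{2j-1}=X_1\cdots X_{j-1}Z_j$ and $\gamma_{2j}=X_1\cdots X_{j-1}Y_j$. Then $X_j=i\gamma_{2j-1}\gamma_{2j}$ and $\tau_j=i\gamma_{2j}\gamma_{2j+1}$. Let $H'=-\sum_{a=1}^{2n}i\gamma_a\gamma_{a+1}$ with $\gamma_{2n+1}=-\gamma_1$, so that $\|H'-H\|=1$. Introduce fermion modes $c_\kappa$ with $\kappa=\pi(2l-1)/2n$, $l=1,\dots,n$, through
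\begin{equation}
\gamma_a=b_a+b_a^\dagger,\qquad b_a=\frac1{\sqrt n}\sum_\kappa e^{i\kappa a}c_\kappa .
\end{equation}
Substitution gives
\begin{equation}
H'=E_0'+\sum_\kappa4\sin\kappa\;c_\kappa^\dagger c_\kappa,\qquad E_0'=-\frac2{\sin(\pi/2n)},\qquad
\sum_{i=1}^nb_{2i}^\dagger b_{2i}=\sum_\kappa c_\kappa^\dagger c_\kappa .
\label{eq:modes}
\end{equation}
For $0<|l|<2n$ we also have $i\{b_a,\gamma_{a+l}\}=G(l):=n^{-1}\sum_\kappa\sin\kappa l$. The function $G$ is odd and bounded by $1$. It vanishes for even $l$ and equals $1/[n\sin(\pi l/2n)]$ for odd $l$.

Let $\Psi$ be normalized with energy at most $E_0+\delta n$, where $\delta$ is small, and put $u_i=\|b_{2i}\Psi\|$. Its excitation energy under $H'$ is at most $\delta n+2$. For $0<y\le2$, at most $yn$ modes lie within $\pi y/4$ of $0$ or $\pi$, and every other mode costs at least $2y$. Hence $\sum_iu_i^2\le yn+(\delta n+2)/2y$. Minimizing over $y$ gives
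\begin{equation}
\sum_iu_i^2\le n\sqrt{2\delta+4/n}.
\label{eq:u}
\end{equation}

For any product $\Gamma$ of Majorana operators, $\gamma_a\Gamma-\{b_a,\Gamma\}=b_a^\dagger\Gamma-\Gamma b_a$. Therefore $|\ev{\gamma_a\Gamma}-\ev{\{b_a,\Gamma\}}|\le2\|b_a\Psi\|$, where averages are taken in $\Psi$. Let $j=i+\ell$ with $\ell\ge1$. Taking $a=2i$ and expanding the anticommutator gives
\begin{equation}
\big|\ev{\tau_i\tau_j}-G(1)\ev{\tau_j}-G(2\ell+1)\ev{i\gamma_{2i+1}\gamma_{2j}}\big|\le2u_i .
\end{equation}
Taking $a=2j$ shows that $\ev{\tau_j}$ and $\ev{i\gamma_{2i+1}\gamma_{2j}}$ are within $2u_j$ of $G(1)$ and $G(2\ell-1)$, respectively. We conclude that
\begin{equation}
\big|\ev{\tau_i\tau_{i+\ell}}-G(1)^2-G(2\ell-1)G(2\ell+1)\big|\le2u_i+4u_{i+\ell}.
\label{eq:corr}
\end{equation}

\emph{Choice of constants.}
Set $\chi=4^{4g}$ and $L=\chi^2+1$. As $n\to\infty$, the reference value in \Eq{eq:corr} with $\ell=a+b$ tends to
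\begin{equation}
\mathcal K_{ab}=\frac4{\pi^2}\Big[1+\frac1{4(a+b)^2-1}\Big]
=\frac4{\pi^2}\Big[1+\frac12\int_0^1t^{2a-1}t^{2b-1}(1-t^2)\,dt\Big],\qquad a,b=1,\dots,L .
\end{equation}
The integral is a Gram matrix of linearly independent functions. The smallest eigenvalue $\mu$ of $\mathcal K$ is therefore positive, and $\mu\le\mathcal K_{11}<1$. Define
\begin{equation}
\eta=\frac{\mu}{10L},\qquad c=\frac{\eta^2}{16(L+1)},\qquad
\delta=\min\Big\{\frac c8,\ \frac{\eta^4}{192L^2}\Big\}.
\end{equation}
These depend only on $g$.

Consider the cuts between qubits $j$ and $j+1$ with $L<j<n-L$. Call a cut \emph{good} if at most $4g$ gates cross it and $u_{j\pm a}\le\eta$ for $a=1,\dots,L$. The first condition fails for at most $n/4$ cuts, since the total gate length is at most $gn$. For $n\ge4/\delta$, \Eq{eq:u} allows at most $n\sqrt{3\delta}/\eta^2\le n/8L$ indices with $u_i>\eta$. Each of them affects at most $2L$ cuts, so the second condition also fails for at most $n/4$ cuts. For large $n$, at least $n/4$ cuts are good. A two-qubit gate multiplies the Schmidt rank by at most $4$, so $\psi$ has Schmidt rank at most $\chi$ at every good cut.

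\emph{Rare bitstrings.}
Now take $\Psi\propto\hat f\psi$, and let $p$ and $q$ be the Born distributions of $\psi$ and $\Psi$. Define $\Omega=\{s:q(s)>e^{cn}p(s)\}$, so that $p(\Omega)\le e^{-cn}$. We claim that $q(\Omega)\ge\eta$, which implies $q(\Omega)\ge c$. Suppose not, and let $q'$ be $q$ conditioned on the complement of $\Omega$. Then $q'\le2e^{cn}p$, and
\begin{equation}
\|q'-q\|_1\le2\eta,\qquad D(q'\|p)\le cn+\ln2 ,
\label{eq:upper}
\end{equation}
where $D$ is the relative entropy in nats.

At a good cut $j$, define two $L\times L$ matrices,
\begin{equation}
M_{ab}=\mathbb E_{q'}[\tau_{j-a}\tau_{j+b}],\qquad
M'_{ab}=\mathbb E_{q'}\big[\tau_{j-a}\,\mathbb E_p(\tau_{j+b}\,|\,s_{\le j})\big].
\end{equation}
For large $n$ we have $|M_{ab}-\mathcal K_{ab}|\le9\eta$. Of this, $6\eta$ comes from \Eq{eq:corr}, $\eta$ from the limit $n\to\infty$, and $2\eta$ from \Eq{eq:upper}.

Let $\Lambda_j$ be the relative entropy of $q'$ to $p$ for the bits $s_{j+1},\dots,s_{j+L+1}$, conditioned on $s_{\le j}$ and averaged over $q'$. The inequalities of Pinsker and Jensen give $|M_{ab}-M'_{ab}|\le\sqrt{2\Lambda_j}$.

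The matrix $M'$ is singular. Indeed, after $s_{\le j}$ is measured on $\psi$, the state $\varrho(s_{\le j})$ of the remaining qubits is supported on the span of at most $\chi$ Schmidt vectors. We have $M'_{ab}=\Tr(\sigma_a\tau_{j+b})$ with $\sigma_a=\mathbb E_{q'}[\tau_{j-a}\,\varrho(s_{\le j})]$. The $L>\chi^2$ Hermitian operators $\sigma_a$ on this span are linearly dependent over the reals. So some real unit vector $\bm z$ satisfies $\bm z^TM'=0$, and
\begin{equation}
10L\eta=\mu\le\bm z^T(\mathcal K-M')\bm z\le L\big(9\eta+\sqrt{2\Lambda_j}\big).
\end{equation}
Thus $\Lambda_j\ge\eta^2/2$ at every good cut.

By the chain rule, $D(q'\|p)$ is a sum of $n$ nonnegative one-bit terms, and $\Lambda_j$ is the sum of $L+1$ consecutive ones. Each term occurs in at most $L+1$ of the $\Lambda_j$. Hence
\begin{equation}
D(q'\|p)\ge\frac1{L+1}\cdot\frac n4\cdot\frac{\eta^2}2=2cn .
\end{equation}
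For large $n$ this contradicts \Eq{eq:upper}, which proves the claim. Since $\Omega$ is nonempty and $q/p\le r^4$, we also obtain $r^4>e^{cn}$.

\emph{Number of copies.}
Multiply the amplitudes of $\psi$ on $\Omega$ by independent random signs. This changes neither $p$ nor $\|\hat f\psi\|$. On average, the hybrid state becomes a mixture of its part outside $\Omega$ and of basis states in $\Omega$, the latter with total weight $\omega=q(\Omega)\ge c$. A basis state has energy at least $-(n-1)$, while $E_0\le E_0'+1\le1-4n/\pi$ by \Eq{eq:modes}. Some choice of signs therefore gives an input $\psi'$ whose hybrid energy is at least
\begin{equation}
(1-\omega)E_0-\omega(n-1)\ge E_0+\omega\Big(\frac4\pi-1\Big)n>E_0+\frac{cn}4 .
\end{equation}
Since $\delta\le c/8$, an estimate of the energy per site within $c/16$ distinguishes $\psi$ from $\psi'$. But $\ev{\psi|\psi'}\ge1-2e^{-cn}$, so $N$ copies of the two states have trace distance at most $\sqrt{4Ne^{-cn}}$. Success probability $2/3$ requires trace distance at least $1/3$, and hence $N\ge e^{cn}/36$. This proves part (a).

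\emph{Exact representation.}
By the Perron--Frobenius theorem, the ground state $\Phi$ is unique and has positive amplitudes. Let $V(s)$ be the diagonal part of $H$, and let $e_l$ denote a flip of bit $l$. The eigenvalue equation reads
\begin{equation}
E_0=V(s)-\sum_l\frac{\Phi(s\oplus e_l)}{\Phi(s)} .
\label{eq:eig}
\end{equation}
Fix $i$. Let $\rho=\max_s\Phi(s\oplus e_i)/\Phi(s)$ be attained at $s$, and put $s'=s\oplus e_i$. For $l\ne i$, maximality gives $\Phi(s'\oplus e_l)/\Phi(s')\le\Phi(s\oplus e_l)/\Phi(s)$. Subtracting \Eq{eq:eig} at $s$ and at $s'$ then yields $\rho-1/\rho\le V(s)-V(s')\le4$. Thus $(\rho^2-1)/(\rho^2+1)\le2/\sqrt5$.

For the input state in part (b), project the qubits before $j$ onto a product state. Without the gates to its right, qubit $j$ would be left pure. Those gates multiply its off-diagonal element by $\cos2\theta$. Hence $\lambda\ge|\cos2\theta|\ge2/\sqrt5$, and Result 3 gives $W\ket\psi=\ket\Phi$.

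This $W$ is efficient. The required Bloch vectors and phases are contractions of a matrix product state of bond dimension $2$. By spin-flip symmetry, the target probability of a prefix $s_{\le j}$ is
\begin{equation}
\frac12\,\Big\langle\prod_{i<j}\frac{1+(-1)^{s_i+s_{i+1}}\tau_i}2\Big\rangle_\Phi .
\end{equation}
Since $\Phi$ is a fermionic Gaussian state, this is a Pfaffian and can be computed in polynomial time \cite{TD}. Every prefix has probability at least $e^{-O(n)}$, so polynomially many bits of precision suffice. A network of polynomial size can carry out this computation.

Finally, choose one of the $2n-1$ terms of $H$ uniformly in each shot, measure it by Result 1, and multiply the outcome by $-(2n-1)/n$. The result has mean $E_0/n$ and variance below $4$, so $4/\varepsilon^2$ shots suffice. The PQC and the measurement each use at most $n-1$ nearest-neighbor gates. This proves part (b).

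\end{document}
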